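\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,stmaryrd,theorem}
\usepackage[english]{babel}

\title{Holomorphic Symplectic Manifolds without Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\qb}[1]{\llbracket #1 \rrbracket}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{example}[lemma]{Example}
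\newtheorem{remark}[lemma]{Remark}

\newenvironment{proof}{\par\noindent\textsc{Proof: }}{\hspace*{\fill}$\blacksquare$\smallskip\par}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We construct compact holomorphic symplectic manifolds in every even
complex dimension $\geq 6$, and a non-compact one in the least possible
dimension $4$, which admit no deformation quantization by a sheaf of
algebras. The obstruction is the square of the cubic term of a Fedosov
connection. It is made effective by linking two copies of an elliptic K3
surface whose symplectic forms differ by a factor of two.
\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic symplectic manifold is a complex manifold $X$ with a closed
non-degenerate holomorphic two-form $\omega$. To quantize it means to
deform the structure sheaf $\OO_X$ into a sheaf of associative
$\CC[[\hbar]]$-algebras whose commutator is, to first order, the Poisson
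bracket. On a Darboux chart the Moyal product does this. For real
symplectic manifolds the local solutions can always be glued, by the
theorem of De Wilde and Lecomte \cite{DL} and of Fedosov \cite{Fed}. The
existence problem asks whether the same holds in the holomorphic category.

Two kinds of positive results are available. Nest and Tsygan \cite{NT}
constructed and classified quantizations when the maps
$H^i(X,\CC)\to H^i(X,\OO_X)$ are onto for $i=1,2$. This covers compact
K\"ahler manifolds. Bezrukavnikov and Kaledin \cite{BK} did the same for
algebraic varieties under the analogous hypothesis. Without such a
hypothesis one obtains a weaker object, an algebroid stack, see
\cite{Kon,PS,CH,Yek}. The need for stacks is usually explained by saying
that the local algebras may fail to glue, see
e.g.\ \cite[Sect.~3.1]{MDT}. However, we know of no symplectic manifold
for which the failure of \emph{every} gluing has been proved. The
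difficulty is that quantizations depend on a formal series of classes in
$H^2(X,\CC)$, and these parameters can absorb the obstruction. On a K3
surface, for instance, they always do.

In this work we answer the existence problem in the negative. We construct
a compact holomorphic symplectic manifold $X$ of complex dimension six
which has no quantization. The reason is topological: no holomorphic
symplectic structure on the underlying smooth manifold has one. Products
with complex tori give compact examples in all higher dimensions. A
variant gives a non-compact example of dimension four, whereas every
symplectic surface can be quantized. We do not obtain algebraic examples,
nor compact ones of dimension four.

The mechanism is taken from the work of Keller and Waldmann on Courant
algebroids \cite[Sect.~7]{KW}. They square a cubic element $\Theta$ with
respect to a Fedosov product of Weyl type. Parity and grading leave a
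scalar, the triple contraction of $\Theta$ with itself, which only a
linear correction of $\Theta$ could compensate. For a semisimple Lie
algebra $\mathfrak{g}$ no such correction is available, and the scalar
$\dim\mathfrak{g}/48$ survives. We apply this argument to the cubic term
of the Fedosov connection of a hypothetical quantization. Its triple
contraction is a Rozansky--Witten form \cite{Kap}, whose role as an
obstruction is known from \cite{NT,BGNT}. The resulting identity in
cohomology has the shape predicted by the algebraic index theorem
\cite{BNT}, and we prove it directly.

Our main contribution is the construction of manifolds on which no
correction can satisfy this identity. On a K3 surface the identity
prescribes the self-intersection of the characteristic class of a
quantization, independently of the scale of the symplectic form. We take
two copies of one surface, with forms $\sigma$ and $\sigma/2$, and use
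monodromy to force the two characteristic classes to have the same ratio
as the forms. Then they cannot both have the prescribed square. Two
ingredients are borrowed: Verbitsky's degenerate twistor deformations
\cite{Ver,BDV}, and translations by smooth sections of an elliptic
fibration, as studied by Farb and Looijenga \cite{FL}.

Section~\ref{sec:def} fixes the notion of quantization and recalls when
one exists. Section~\ref{sec:fedosov} derives the cohomological identity.
In Section~\ref{sec:k3} we produce a group of diffeomorphisms of a K3
surface with very few invariant classes. The compact examples are built in
Section~\ref{sec:compact}, and the four-dimensional one in
Section~\ref{sec:four}.

\section{Quantizations of Holomorphic Symplectic Manifolds}
\label{sec:def}

Manifolds are Hausdorff and second countable, and cohomology has complex
coefficients unless stated otherwise. Let $(X,\omega)$ be holomorphic
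symplectic of complex dimension $2n$. In Darboux coordinates we write
\[
\omega=\sum_{k=1}^n dz^{2k-1}\wedge dz^{2k},
\qquad
\{f,g\}=\Pi^{ij}\,\partial_if\,\partial_jg,
\]
where $\Pi^{2k-1,2k}=1=-\Pi^{2k,2k-1}$ and all other entries vanish. The
Moyal product is
\begin{equation}\label{eq:moyal}
f\star g=\sum_{k\geq0}\frac{(\hbar/2)^k}{k!}P^k(f,g),
\qquad
P^k(f,g)=\Pi^{i_1j_1}\cdots\Pi^{i_kj_k}\,
\partial_{i_1\ldots i_k}f\;\partial_{j_1\ldots j_k}g .
\end{equation}

\begin{definition}[Quantization]\label{def:quant}
A quantization of $(X,\omega)$ is a sheaf $\A$ of $\CC[[\hbar]]$-algebras
with an isomorphism $\A/\hbar\A\cong\OO_X$ such that locally, compatibly
with this isomorphism, $\A$ is $\OO_X[[\hbar]]$ with a product
$fg+\sum_{k\geq1}\hbar^kC_k(f,g)$. Here the $C_k$ are holomorphic
bidifferential operators and $C_1(f,g)-C_1(g,f)=\{f,g\}$.
\end{definition}

These are the DQ-algebras of \cite{KS}. We use two standard local facts,
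see \cite{NT} and \cite[Chap.~2]{KS}. First, on small Darboux charts the
product may be taken to be \eqref{eq:moyal}. Second, two local
identifications of $\A$ with $\OO_X[[\hbar]]$ differ by a map
$\id+\sum_{k\geq1}\hbar^kR_k$ with holomorphic differential operators
$R_k$.

\begin{remark}
Asking for one global bidifferential product on $\OO_X[[\hbar]]$ is a
stronger requirement, related to the Atiyah class, see e.g.\ \cite{LYY}.
We exclude quantizations in the weaker sense of
Definition~\ref{def:quant}.
\end{remark}

The following consequence of the existence of algebroid stacks is not new
in substance. It serves only to show that our dimension bound is sharp.

\begin{proposition}\label{prop:exist}
If $H^2(X,\CC)\to H^2(X,\OO_X)$ is onto, then $(X,\omega)$ has a
quantization.
\end{proposition}
\begin{proof}
By \cite{PS,CH} there are an open cover, quantizations $\A_\alpha$ of its
members, isomorphisms $g_{\alpha\beta}:\A_\beta\to\A_\alpha$ which are the
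identity modulo $\hbar$, and sections
$a_{\alpha\beta\gamma}\in1+\hbar\A_\alpha$ with
\[
g_{\alpha\beta}g_{\beta\gamma}=\Ad(a_{\alpha\beta\gamma})g_{\alpha\gamma},
\qquad
a_{\alpha\beta\gamma}a_{\alpha\gamma\delta}
=g_{\alpha\beta}(a_{\beta\gamma\delta})a_{\alpha\beta\delta}.
\]
Refine to a good cover by Stein sets. If $a\equiv1+\hbar^kb$ modulo
$\hbar^{k+1}$, then $b$ is a \v{C}ech cocycle in $\OO_X$. By hypothesis
$b=c+\delta b'$ with a constant cocycle $c$. Replace $g_{\alpha\beta}$ by
$\Ad(1-\hbar^kb'_{\alpha\beta})g_{\alpha\beta}$, change $a$ accordingly,
and multiply $a$ by the central cocycle $\exp(-\hbar^kc)$. Now
$a\equiv1$ modulo $\hbar^{k+1}$. The process converges $\hbar$-adically to
data with $a=1$, which define a sheaf.
\end{proof}

\begin{corollary}\label{cor:surfaces}
Every holomorphic symplectic surface has a quantization.
\end{corollary}
\begin{proof}
We may assume $X$ connected. If it is not compact, then
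$H^2(X,\OO_X)=0$, see \cite{Siu}. If it is compact, its Fr\"olicher
spectral sequence degenerates at $E_1$, see \cite[Sect.~IV.2]{BHPV}. In
both cases Proposition~\ref{prop:exist} applies.
\end{proof}

\section{The Fedosov Connection of a Quantization}
\label{sec:fedosov}

Let $W=\CC[[y^1,\ldots,y^{2n},\hbar]]$ carry the product \eqref{eq:moyal}
in the variables $y$. Since $P^k(g,f)=(-1)^kP^k(f,g)$, the rescaled
commutator contains only even powers of $\hbar$:
\begin{equation}\label{eq:parity}
\qb{f,g}=\frac1\hbar(f\star g-g\star f)
=\{f,g\}+\frac{\hbar^2}{24}P^3(f,g)+O(\hbar^4).
\end{equation}
Recall that the center of $W$ is $\CC[[\hbar]]$, and that every continuous
$\CC[[\hbar]]$-linear derivation is $\qb{f,\cdot}$ for a unique $f$ with
$f|_{y=0}=0$. The group $\Sp(2n,\CC)$ acts on $W$ by linear
substitutions. Its Lie algebra consists of the quadratic polynomials, for
which $\qb{f,\cdot}=\{f,\cdot\}$. We extend all brackets to $W$-valued
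smooth differential forms by the wedge product.

The next lemma is the usual passage from a quantization to a flat
connection, compare \cite{NT,BK}.

\begin{lemma}\label{lem:connection}
Let $\A$ be a quantization of $(X,\omega)$. On the charts of a Darboux
atlas there are smooth $W$-valued one-forms
$\xi=\xi_1+\xi_2+\xi_3+\cdots$, with $\xi_k$ homogeneous of degree $k$ in
$y$, having the following properties.
\begin{enumerate}
\item Modulo $\hbar$, the operators $d+\{\xi_2,\cdot\}$ on linear forms in
$y$ glue to a connection on the holomorphic cotangent bundle.
\item The curvature $u=d\xi+\frac12\qb{\xi,\xi}$ does not depend on $y$.
It is a globally defined closed two-form with coefficients in
$\CC[[\hbar]]$, and $u\equiv\omega$ modulo $\hbar$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\A$ with the Moyal algebra on Darboux charts $U_\alpha$. At
$x\in U_\alpha$, Taylor expansion $f\mapsto f(z_\alpha(x)+y)$ is an algebra
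homomorphism from the stalk $\A_x$ to $W$ with dense image. The gluing maps
of $\A$ are given by differential operators in each order of $\hbar$. They
therefore induce continuous automorphisms $g_{\alpha\beta}(x)$ of $W$,
which depend holomorphically on $x$ and form a cocycle.

Taylor expansions of local sections are parallel for the flat connection
$D_\alpha=d-dz^i_\alpha\,\partial/\partial y^i$. By density,
$g_{\alpha\beta}$ intertwines $D_\beta$ and $D_\alpha$. We obtain a bundle
of algebras with a flat connection $D$ acting by derivations.

Filter $W$ by giving $y^i$ degree one and $\hbar$ degree two. Then
$g_{\alpha\beta}(y^i)$ is a linear form plus terms of degree at least two,
and the linear parts are the symplectic transition matrices of the
cotangent bundle. Thus $g_{\alpha\beta}$ preserves the filtration and
agrees with an element of $\Sp(2n,\CC)$ up to terms raising the degree.
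The deviation of lowest degree is a \v{C}ech cocycle with values in a
vector bundle of finite rank, whose sections act as derivations. By a
partition of unity it is the coboundary of a smooth cochain, and
conjugation with the exponential of that cochain removes it. Iterating, we
find smooth changes of trivialization, equal to the identity on the
associated graded algebra, after which all transition maps are linear.

In the new trivializations write $D=d+\qb{\xi,\cdot}$ with
$\xi|_{y=0}=0$. The transition maps preserve the degree in $y$. Hence
$\xi_2$ transforms as a connection form and the other $\xi_k$ as tensors.
This gives the first claim and shows that $u$ transforms as a tensor.
Since $D^2=\qb{u,\cdot}$ vanishes, $u$ is central, so it is a global
scalar form. The Bianchi identity gives $du=0$.

Modulo $\hbar$, our changes of trivialization are formal diffeomorphisms
which fix $y=0$ and are tangent to the identity there. So we still have
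$\{\xi_1,\cdot\}\equiv-dz^i\,\partial/\partial y^i$, and therefore
$u\equiv\frac12\{\xi_1,\xi_1\}\equiv\omega$.
\end{proof}

Let $p_1(X)=c_1(X)^2-2c_2(X)$ be the first Pontryagin class of the
underlying real manifold. For $u\in H^2(X)[[\hbar]]$ we put
\begin{equation}\label{eq:E}
E_n(u)=u^{n+1}+\frac{n(n+1)\pi^2}{12}\,\hbar^2\,u^{n-1}p_1(X)
\;\in\;H^{2n+2}(X)[[\hbar]].
\end{equation}

\begin{theorem}[Necessary condition]\label{thm:necessary}
If $(X,\omega)$ has a quantization, then there is a class
$u\in[\omega]+\hbar H^2(X)[[\hbar]]$ with $E_n(u)\equiv0$ modulo
$\hbar^3$.
\end{theorem}
\begin{proof}
Take $\xi$ and $u$ from Lemma~\ref{lem:connection}, and write
$\xi_1=e_iy^i$ and $\xi_3=\frac16c_{ijk}y^iy^jy^k$ with $c_{ijk}$
symmetric. By \eqref{eq:parity}, the part of the curvature which is
independent of $y$ reads
\begin{equation}\label{eq:constant}
u=w+\frac{\hbar^2}{48}\,T+O(\hbar^4),
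\end{equation}
where
\[
w=\tfrac12\Pi^{ij}e_i\wedge e_j,
\qquad
T=\Pi^{ll'}\Pi^{jm}\Pi^{kp}\,c_{ljk}\wedge c_{l'mp}.
\]
The $e_i$ depend on $\hbar$ and need not be of type $(1,0)$. But there are
only $2n$ of them, so $w^{n+1}=0$ exactly. Hence
\begin{equation}\label{eq:power}
u^{n+1}\equiv\frac{n+1}{48}\,\hbar^2\,w^n\wedge T\pmod{\hbar^3}.
\end{equation}

It remains to compute $w^n\wedge T$ modulo $\hbar$, and we now work modulo
$\hbar$. Write
$R=d\xi_2+\frac12\{\xi_2,\xi_2\}=\frac12R_{jk}y^jy^k$. The part of the
curvature which is quadratic in $y$ vanishes, so $R=-\{\xi_1,\xi_3\}$.
In components, $R_{jk}=-\Pi^{il}e_i\wedge c_{ljk}$. The curvature of the
connection on the cotangent bundle is the endomorphism
$M:y^m\mapsto\Pi^{jm}R_{jk}y^k$. Therefore
\[
\tr M^2=-\Pi^{jm}\Pi^{kp}R_{jk}\wedge R_{mp}
=\Pi^{il}\Pi^{i'l'}\,e_i\wedge e_{i'}\wedge
\Pi^{jm}\Pi^{kp}\,c_{ljk}\wedge c_{l'mp}.
\]
From $w=\sum_ke_{2k-1}\wedge e_{2k}$ one reads off
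\[
w^{n-1}\wedge\Pi^{il}\Pi^{i'l'}e_i\wedge e_{i'}=\frac1n\,\Pi^{ll'}w^n .
\]
Thus $w^n\wedge T=n\,w^{n-1}\wedge\tr M^2$. Finally $w\equiv u$, and by
Chern--Weil theory $\tr M^2$ represents $-4\pi^2p_1(X)$. Inserting this
into \eqref{eq:power} proves the claim.
\end{proof}

\begin{example}[K3 surfaces]\label{ex:k3}
For a K3 surface $S$ we have $\int_Sp_1=-48$, so the condition becomes
\[
\int_Su^2\equiv8\pi^2\hbar^2\pmod{\hbar^3}.
\]
It can be met by adding to $\omega$ a multiple of $\hbar^2\bar\omega$, or
by adding $\hbar$ times a $(1,1)$-class of suitable square. The right-hand
side does not change when $\omega$ is rescaled.
\end{example}

\section{Translations of an Elliptic K3 Surface}
\label{sec:k3}

Let $\pr:S\to\PP^1$ be the minimal elliptic surface with generic fiber
\[
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 .
\]
This is the modular elliptic surface of $\Gamma_1(7)$. It is a K3 surface
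with three fibers of type $I_7$ and three of type $I_1$, and $(0,0)$ is a
section $\epsilon$ of order seven, see e.g.\ \cite{GS}. Fix a holomorphic
symplectic form $\sigma$ and put $v=\int_S\sigma\wedge\bar\sigma>0$. Let
$\eta$ be an area form of total area one on $\PP^1$. We also write $\eta$
for its pull-back, which represents the fiber class $f$. As forms,
\begin{equation}\label{eq:products}
\sigma^2=\eta^2=\sigma\wedge\eta=\bar\sigma\wedge\eta=0 .
\end{equation}

We use the following parts of Kodaira's theory, see
\cite[Sect.~V.9]{BHPV}. The complement $S^\circ\subset S$ of the $24$
nodes of the fibers is a family of commutative groups over $\PP^1$, which
acts holomorphically and fiberwise on $S$. Its Lie algebra is
$R^1\pr_*\OO_S$. The exponential map is onto the identity components, and
its kernel is the subsheaf $\Gamma=R^1\pr_*\ZZ$. The form $\sigma$
identifies the Lie algebra with $\Omega^1_{\PP^1}$ in such a way that
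$\exp^*\sigma$ is the differential of the tautological one-form of
$T^*\PP^1$.

Every \emph{smooth} section $s$ of $S^\circ\to\PP^1$ thus defines a
diffeomorphism $t_s$ of $S$ over $\PP^1$, and $t_{s+s'}=t_st_{s'}$. We have
\begin{equation}\label{eq:translation}
t_s^*\sigma=\sigma+\pr^*s^*\sigma .
\end{equation}
Indeed, near a regular value $s=\exp(\alpha)$ for a smooth $(1,0)$-form
$\alpha$. Translation by $\alpha$ adds $\alpha$ to the tautological form,
and $s^*\sigma=d\alpha$. So \eqref{eq:translation} holds on a dense set,
hence everywhere. In the same way, fiberwise doubling
$[2]:S^\circ\to S^\circ$ satisfies $[2]^*\sigma=2\sigma$. In particular it
is a local biholomorphism.

\begin{lemma}\label{lem:sections}
There are smooth sections $s_1,s_2$ of the identity components with
$s_j^*\sigma=\lambda_j\eta$, where $\lambda_1,\lambda_2\in\CC$ are linearly
independent over $\RR$.
\end{lemma}
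\begin{proof}
Represent a class in $H^1(\PP^1,\Gamma)$ by a \v{C}ech cocycle, and write
the cocycle as $\alpha_i-\alpha_j$ with smooth $(1,0)$-forms $\alpha_i$.
The forms $d\alpha_i=\bar\partial\alpha_i$ glue to a Dolbeault
representative of the image of the class in
$H^1(\PP^1,\Omega^1)=\CC[\eta]$. After adding a global $(1,0)$-form to all
$\alpha_i$ we have $d\alpha_i=\lambda\eta$, where $\lambda[\eta]$ is that
image. The $\exp(\alpha_i)$ glue to a section $s$ with
$s^*\sigma=\lambda\eta$.

It remains to see that the image of
\[
H^1(\PP^1,R^1\pr_*\ZZ)\longrightarrow H^1(\PP^1,R^1\pr_*\OO_S)=H^2(S,\OO_S)
\]
spans the target over $\RR$. The classes $\operatorname{Re}\sigma$ and
$\operatorname{Im}\sigma$ vanish on all components of all fibers. By the
Leray spectral sequence they define classes in $H^1(\PP^1,R^1\pr_*\RR)$.
Their images in $H^2(S,\OO_S)$ are $\bar\sigma/2$ and $\I\bar\sigma/2$.
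\end{proof}

Let $\Lambda$ be the group of smooth sections generated by $s_1+\epsilon$
and $s_2$.

\begin{proposition}\label{prop:lattice}
There is an isomorphism $\lambda$ of $\Lambda$ onto a lattice in $\CC$
with the following properties.
\begin{enumerate}
\item For all $s\in\Lambda$ we have $t_s^*\eta=\eta$ and
$t_s^*\sigma=\sigma+\lambda(s)\eta$ as forms.
\item Let $k\in\{1,2\}$ and $\gamma\in H^2(S)$. If
$t_{ks}^*\gamma-\gamma\in\CC f$ for all $s\in\Lambda$, then $\gamma$ lies
in the span of $\sigma$, $\bar\sigma$ and $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
The section $\epsilon$ is holomorphic, so $\epsilon^*\sigma=0$. The first
part now follows from \eqref{eq:translation}, with
$\lambda(s_1+\epsilon)=\lambda_1$ and $\lambda(s_2)=\lambda_2$.

Let $\gamma$ be as in the second part. Each $t_s$ preserves
$\sigma\wedge\bar\sigma$, hence the intersection form. So
\[
\gamma\cdot\sigma=t_{ks}^*\gamma\cdot t_{ks}^*\sigma
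=\gamma\cdot\sigma+k\lambda(s)\,\gamma\cdot f ,
\]
which gives $\gamma\cdot f=0$.

Next, $g=t_\epsilon$ is a symplectic automorphism of order seven. Over a
small disc $s_1=\exp(\alpha)$, so $t_{s_1}$ is isotopic to the identity
through maps over that disc. Hence $t_{s_1}$ acts trivially on all
$R^q\pr_*\CC$, and unipotently on $H^2(S)$. Thus $(g^k)^*$ is the
semisimple part of the operator $t_{k(s_1+\epsilon)}^*$. This operator
fixes $f$, and it fixes $\gamma$ modulo $f$. So $\gamma$ lies in its
generalized eigenspace for the eigenvalue one. It follows that $\gamma$ is
fixed by $g^k$, and therefore by $g$.

By Nikulin \cite{Nik}, a symplectic automorphism of order seven of a K3
surface has three fixed points, and its invariant subspace in $H^2$ has
dimension four. Here this subspace contains $\sigma,\bar\sigma,f$ and the
sum $h$ of the seven sections $j\epsilon$. The first three are independent
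and orthogonal to $f$, whereas $h\cdot f=7$. So these four classes form a
basis, and $\gamma\cdot f=0$ finishes the proof.
\end{proof}

\section{The Compact Manifold $X$}
\label{sec:compact}

As in \cite{Ver,BDV}, we let the symplectic form define the complex
structure.

\begin{lemma}\label{lem:csymp}
Let $\omega$ be a closed complex two-form on a real manifold of dimension
$4n$. Suppose that at each point $\omega$ is a sum of $n$ decomposable
forms and $\omega^n\wedge\bar\omega^n\neq0$. Then there is a unique complex
structure for which $\omega$ is holomorphic symplectic.
\end{lemma}
\begin{proof}
The $2n$ covectors occurring in the decomposition form, together with
their conjugates, a basis of the complexified cotangent space. So the
kernel of $\omega$ in the complexified tangent bundle has rank $2n$ and is
transverse to its conjugate. It is involutive because $d\omega=0$. By the
Newlander--Nirenberg theorem it is the $(0,1)$-tangent bundle of a complex
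structure. For this structure $\omega$ is closed, non-degenerate and of
type $(2,0)$.
\end{proof}

On $S\times S$ we mark forms and classes coming from the two factors by
the indices $1$ and $2$. Let $Q\to\PP^1\times\PP^1$ be the principal
$\RR/\ZZ$-bundle with a connection form $\vartheta$ such that
$d\vartheta=\eta_1+\eta_2$, and let
\[
P=(S\times S)\times_{\PP^1\times\PP^1}Q .
\]
The group $\Lambda$ acts on $P\times\CC$ by
\begin{equation}\label{eq:action}
s\cdot(m_1,m_2,q,a)=\bigl(t_s(m_1),\,t_{2s}(m_2),\,q,\,a-\lambda(s)\bigr).
\end{equation}
The action is free, proper and cocompact, as one sees from the coordinate
$a$.

\begin{definition}\label{def:X}
Let $X=\bigl((P\times\CC)/\Lambda\bigr)\times\RR/\ZZ$, with coordinate $r$
on the last factor. Put
\[
\rho_1=\sigma_1+a\eta_1,\qquad
\rho_2=\tfrac12\sigma_2+a\eta_2,\qquad
\omega=\rho_1+\rho_2+da\wedge(\vartheta+\I\,dr).
\]
\end{definition}

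By Proposition~\ref{prop:lattice} the forms $\rho_1$, $\rho_2$, $\eta_1$,
$\eta_2$ and $\vartheta$ are invariant under \eqref{eq:action}, so they are
defined on $X$. From \eqref{eq:products} we get, for $k=1,2$,
\begin{equation}\label{eq:rho}
\rho_k^2=0,\qquad
\rho_k\wedge\eta_k=0,\qquad
\rho_k\wedge\bar\rho_k=\frac1{k^2}\,\sigma_k\wedge\bar\sigma_k,\qquad
d\rho_k=da\wedge\eta_k .
\end{equation}

\begin{proposition}\label{prop:X}
The pair $(X,\omega)$ is a compact connected holomorphic symplectic
manifold of complex dimension six.
\end{proposition}
\begin{proof}
We have $d\omega=da\wedge(\eta_1+\eta_2)-da\wedge d\vartheta=0$. The three
summands of $\omega$ have square zero, so they are decomposable. By
\eqref{eq:rho} the form $\omega^3\wedge\bar\omega^3$ is a non-zero constant
multiple of the volume form
\[
\sigma_1\wedge\bar\sigma_1\wedge\sigma_2\wedge\bar\sigma_2
\wedge da\wedge d\bar a\wedge\vartheta\wedge dr .
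\]
Now apply Lemma~\ref{lem:csymp}.
\end{proof}

To treat all dimensions at once, let $(F,\omega_F)$ be a complex torus of
dimension $2m\geq0$ with a constant holomorphic symplectic form, and put
$n=3+m$. Then $X\times F$ is a bundle with fiber $P$ over the real torus
\[
\mathbb{T}=\CC/\lambda(\Lambda)\times\RR/\ZZ\times F .
\]

\begin{lemma}\label{lem:H2}
The space $H^2(X\times F)$ is spanned by the classes of $\omega$,
$\bar\omega$, $\eta_1$ and of the constant two-forms on $\mathbb{T}$.
\end{lemma}
\begin{proof}
The Gysin sequence gives $H^1(P)=0$ and
\[
H^2(P)=\bigl(H^2(S)\oplus H^2(S)\bigr)/\CC(f_1+f_2).
\]
By the Serre spectral sequence, a class which vanishes on the fiber $P$
comes from $H^2(\mathbb{T})$. The restriction of an arbitrary class to $P$
is invariant under the monodromy. So it is given by a pair
$(\gamma_1,\gamma_2)$ with
\[
t_s^*\gamma_1-\gamma_1=c(s)f=t_{2s}^*\gamma_2-\gamma_2
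\qquad(s\in\Lambda)
\]
for some function $c$. By Proposition~\ref{prop:lattice} we can write
$\gamma_k=\frac1k(A_k\sigma+B_k\bar\sigma)+C_kf$, and then
\[
A_1\lambda(s)+B_1\overline{\lambda(s)}=c(s)
=A_2\lambda(s)+B_2\overline{\lambda(s)} .
\]
Since $\lambda(\Lambda)$ spans $\CC$ over $\RR$, we get $A_1=A_2$ and
$B_1=B_2$. Hence $(\gamma_1,\gamma_2)$ is the restriction of
$A_1\omega+B_1\bar\omega+(C_1-C_2)\eta_1$.
\end{proof}

Thus every $u\in H^2(X\times F)[[\hbar]]$ has a representative
\begin{equation}\label{eq:u}
u=A\omega+B\bar\omega+C\eta_1+\beta+\beta'
\end{equation}
with $A,B,C\in\CC[[\hbar]]$. Here $\beta$ is a series of constant two-forms
on $F$, and $\beta'$ is a series of constant two-forms on $\mathbb{T}$ in
the ideal generated by $da$, $d\bar a$ and $dr$. We test $E_n(u)$ against
the two forms
\[
\tau_k=\bar\rho_l\wedge d\bar a\wedge dr\wedge\bar\omega_F^m,
\qquad\{k,l\}=\{1,2\}.
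\]
They have degree $2n-2$, and they are closed by \eqref{eq:rho}.

\begin{proposition}\label{prop:integrals}
There is a constant $K\neq0$ such that for every $u$ as in \eqref{eq:u}
and for $\{k,l\}=\{1,2\}$
\begin{equation}\label{eq:integrals}
\int_{X\times F}E_n(u)\wedge\tau_k
=K\,\frac{v}{l^2}\,A^2\,b\,\Bigl(\frac{ABv}{k^2}-4\pi^2\hbar^2\Bigr),
\qquad
b=\int_F\beta^m\wedge\bar\omega_F^m .
\end{equation}
For $m=0$ we read $b=1$.
\end{proposition}
\begin{proof}
The quotient $X_0$ of $X$ by the circle acting on $Q$ is a bundle over a
three-torus with fiber $S\times S$. The real tangent bundle of $X\times F$
is the sum of the pull-back of $TX_0$ and a trivial bundle. So
$p_1(X\times F)$ is represented by the pull-back of a closed form $\psi$
on $X_0$. On each fiber $S\times S$ the class of $\psi$ is
$p_1(S)\otimes1+1\otimes p_1(S)$.

Since $\tau_k$ contains $d\bar a\wedge dr$, we may compute modulo $d\bar a$
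and $dr$. Then
\[
u\equiv x_1+x_2+\beta+da\wedge(A\vartheta+\alpha),
\]
where $\alpha$ is a series of constant one-forms on $F$, and
\[
x_1=A\rho_1+B\bar\rho_1+C\eta_1,\qquad x_2=A\rho_2+B\bar\rho_2 .
\]
A non-zero form of top degree must contain $\vartheta$, and $\vartheta$
occurs only in the term $A\,da\wedge\vartheta$. Therefore
\begin{align*}
u^{n+1}\wedge\tau_k
&=(n+1)A\,da\wedge\vartheta\wedge(x_1+x_2+\beta)^n\wedge\tau_k,\\
u^{n-1}\wedge\psi\wedge\tau_k
&=(n-1)A\,da\wedge\vartheta\wedge(x_1+x_2+\beta)^{n-2}
\wedge\psi\wedge\tau_k .
\end{align*}
Both expressions contain $da\wedge\vartheta\wedge d\bar a\wedge dr$. So
the remaining factors only matter through their restrictions to the fibers
$S\times S\times F$, where they are closed. By \eqref{eq:rho},
\[
\int_Sx_k^2=\frac{2ABv}{k^2},\qquad
\int_Sx_l\wedge\bar\rho_l=\frac{Av}{l^2},
\]
independently of $a$.

For reasons of degree, only the monomial $x_k^2x_l\beta^m$ contributes to
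the first expression. To the second only $x_l\beta^m$ contributes,
multiplied by the Pontryagin class of the $k$-th factor, whose integral is
$-48$. Up to the common non-zero factor given by the integral of
$da\wedge\vartheta\wedge d\bar a\wedge dr$, the two integrals are
\[
\frac{(n+1)!}{2\,m!}\,A\cdot\frac{2ABv}{k^2}\cdot\frac{Av}{l^2}\cdot b
\qquad\text{and}\qquad
\frac{(n-1)!}{m!}\,A\cdot(-48)\cdot\frac{Av}{l^2}\cdot b .
\]
Combining them according to \eqref{eq:E} gives \eqref{eq:integrals}.
\end{proof}

This yields our main result.

\begin{theorem}[Compact counterexamples]\label{thm:compact}
\begin{enumerate}
\item For every $n\geq3$ the compact holomorphic symplectic manifold
$(X\times F,\omega+\omega_F)$ of complex dimension $2n$ has no
quantization.
\item No holomorphic symplectic manifold diffeomorphic to $X$ has a
quantization.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $u$ is as in \eqref{eq:u}, that $E_n(u)\equiv0$ modulo
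$\hbar^3$, and that $A$ and $b$ are invertible in $\CC[[\hbar]]$. Then
\eqref{eq:integrals} for $k=1$ and for $k=2$ gives
\[
ABv\equiv4\pi^2\hbar^2
\qquad\text{and}\qquad
ABv\equiv16\pi^2\hbar^2\pmod{\hbar^3},
\]
which is impossible.

In the first case, the class provided by Theorem~\ref{thm:necessary} has a
representative \eqref{eq:u} with $A\equiv1$ and $\beta\equiv\omega_F$
modulo $\hbar$. So $A$ and $b$ are invertible, and we have a
contradiction.

In the second case $m=0$. The constant term $u_0$ of $u$ is the class of a
holomorphic symplectic form for some complex structure on $X$, so
$\int_Xu_0^3\bar u_0^3\neq0$. If $A$ and $B$ both vanished modulo $\hbar$,
then $u_0$ would be a multiple of $\eta_1$ plus a class from the
three-torus, and $u_0^3=0$. So $A$ or $B$ is invertible. The condition on
$E_n(u)$ involves only the smooth manifold and is preserved by complex
conjugation of the coefficients. Replacing $u$ by $\bar u$ if necessary,
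we may assume that $A$ is invertible, and we reach the same contradiction.
\end{proof}

\begin{remark}
By the second part, all holomorphic symplectic deformations of $X$ are
counterexamples as well. Moreover, the algebroid stacks of \cite{PS,CH}
which quantize these manifolds have no global object, since its
endomorphisms would form a quantization.
\end{remark}

\section{An Example in Dimension Four}
\label{sec:four}

In dimension four there is room for only one K3 surface at a time. We
therefore place the two copies at opposite ends of an open manifold and
join them by a thin tube.

Let now $Q'\to\PP^1$ be the principal $\RR/\ZZ$-bundle with a connection
form $\vartheta$ such that $d\vartheta=\eta$, and let
$P'=S\times_{\PP^1}Q'$. For $k=1,2$ define the compact seven-manifold
\[
L_k=(P'\times\CC)/\Lambda,
\qquad
s\cdot(m,q,a)=\bigl(t_{ks}(m),\,q,\,a-\lambda(s)\bigr).
\]
As in Proposition~\ref{prop:X}, the form
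\[
\omega_k=\frac1k\,\sigma+a\eta+da\wedge(\vartheta+\I\,dr)
\]
makes $L_k\times\RR$ a holomorphic symplectic manifold of complex
dimension four. Here $r$ is the coordinate on $\RR$.

\begin{lemma}\label{lem:ends}
Let $u\in[\omega_k]+\hbar H^2(L_k\times\RR)[[\hbar]]$. Then
\[
u=A_k\omega_k+B_k\bar\omega_k+C_k\,da\wedge d\bar a
\]
with $A_k,B_k,C_k\in\CC[[\hbar]]$ and $A_k\equiv1$ modulo $\hbar$. If
$E_2(u)\equiv0$ modulo $\hbar^3$, then
\[
A_kB_kv\equiv4k^2\pi^2\hbar^2\pmod{\hbar^3}.
\]
\end{lemma}
\begin{proof}
We have $H^1(P')=0$ and $H^2(P')=H^2(S)/\CC f$. By
Proposition~\ref{prop:lattice} the monodromy invariant part of $H^2(P')$
is spanned by $\sigma$ and $\bar\sigma$. The Serre spectral sequence of
$L_k\to\CC/\lambda(\Lambda)$ gives the first claim.

For the second, restrict to a slice on which $r$ is constant. Modulo
$d\bar a$ we have $u\equiv x+A_k\,da\wedge\vartheta$, where $x$ does not
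involve $\vartheta$ and $x^2=2A_kB_k\,\sigma\wedge\bar\sigma/k^2$. The
Pontryagin class is pulled back from the quotient of $L_k$ by the circle,
and it restricts to $p_1(S)$ on the fibers. Since
$E_2(u)=u^3+\frac{\pi^2}{2}\hbar^2u\,p_1$, we find as in
Proposition~\ref{prop:integrals}
\[
\int_{L_k}E_2(u)\wedge d\bar a
=K'A_k\Bigl(\frac{6A_kB_kv}{k^2}-24\pi^2\hbar^2\Bigr)
\]
with a constant $K'\neq0$.
\end{proof}

Let $P^\circ\subset P'$ be the preimage of $S^\circ$. Fiberwise doubling
defines a local diffeomorphism
\[
\Phi:P^\circ\longrightarrow P',\qquad(m,q)\longmapsto([2]m,q),
\]
with $\Phi^*\sigma=2\sigma$ and $\Phi^*\vartheta=\vartheta$.

\begin{lemma}\label{lem:tube}
There is an open set $N_0\subset P^\circ$ on which $\Phi$ is injective,
and which contains closed oriented surfaces $\Sigma_1,\Sigma_2$ whose
periods $\mu_j=\int_{\Sigma_j}\sigma$ are linearly independent over $\RR$.
\end{lemma}
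\begin{proof}
By the Gysin sequence, the image of $H_2(P',\RR)$ in $H_2(S,\RR)$ is the
kernel of $f$. It contains the Poincar\'e duals of
$\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. So two integral
classes in $H_2(P')$ have periods which are independent over $\RR$.
Represent them by a smooth map $\iota$ from a disjoint union
$\Sigma=\Sigma_1\sqcup\Sigma_2$ of closed oriented surfaces.

The set $P'\setminus P^\circ$ consists of $24$ circles in a five-manifold,
so we may assume that $\iota$ maps into $P^\circ$. By Whitney's theorem,
$\Phi\circ\iota$ can be approximated by embeddings $\Sigma\to P'$. Since
$\Phi$ is a local diffeomorphism, small perturbations of $\Phi\circ\iota$
lift to perturbations of $\iota$. So we may assume that $\Phi\circ\iota$
is an embedding. Then the local diffeomorphism $\Phi$ is injective on the
compact set $\iota(\Sigma)$, hence on a neighborhood of it.
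\end{proof}

Choose a disc $\Delta\subset\CC$ around $0$ which embeds into
$\CC/\lambda(\Lambda)$. Then $N_1=N_0\times\Delta$ is an open subset of
$L_1$, and $N_2=\Phi(N_0)\times\Delta$ is an open subset of $L_2$.
Consider the open sets
\begin{align*}
Y_1&=\bigl(L_1\times(-\infty,0)\bigr)\cup\bigl(N_1\times(-\infty,1)\bigr)
\subset L_1\times\RR,\\
Y_2&=\bigl(L_2\times(1,\infty)\bigr)\cup\bigl(N_2\times(0,\infty)\bigr)
\subset L_2\times\RR .
\end{align*}
Let $Y$ be obtained from them by identifying $N_1\times(0,1)$ with
$N_2\times(0,1)$ through $\Phi\times\id$.

The function $r$ is continuous on $Y$, with $\{r<1\}=Y_1$ and
$\{r>0\}=Y_2$. Two points are either separated by $r$ or lie in a common
$Y_k$, so $Y$ is Hausdorff. The gluing map pulls $\omega_2$ back to
$\omega_1$. Hence these forms define a form $\omega_Y$ on $Y$, which is
holomorphic symplectic by Lemma~\ref{lem:csymp}.

\begin{theorem}[Dimension four]\label{thm:four}
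The connected holomorphic symplectic manifold $(Y,\omega_Y)$ of complex
dimension four has no quantization. Consequently, holomorphic symplectic
manifolds without a quantization exist in complex dimension $2n$ if and
only if $n\geq2$.
\end{theorem}
\begin{proof}
Suppose that there is a quantization, and let $u$ be the class given by
Theorem~\ref{thm:necessary}. The ends $L_1\times(-\infty,0)$ and
$L_2\times(1,\infty)$ are homotopy equivalent to $L_1\times\RR$ and
$L_2\times\RR$. So Lemma~\ref{lem:ends} applies to the restrictions of $u$
and provides series $A_1,B_1$ and $A_2,B_2$.

For fixed $j$, the surfaces $\Sigma_j\times\{a=0\}\times\{r\}$ form a
family of homologous cycles in $Y$ which passes from one end to the other.
On each of them $\omega_Y$ has period $\mu_j$ and $da\wedge d\bar a$
vanishes. Evaluating $u$ at both ends gives
\[
A_1\mu_j+B_1\bar\mu_j=A_2\mu_j+B_2\bar\mu_j,\qquad j=1,2 .
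\]
As $\mu_1$ and $\mu_2$ are independent over $\RR$, we conclude that
$A_1=A_2$ and $B_1=B_2$. But by Lemma~\ref{lem:ends} we have
$A_1B_1v\equiv4\pi^2\hbar^2$ and $A_2B_2v\equiv16\pi^2\hbar^2$ modulo
$\hbar^3$, a contradiction.

The last assertion follows together with Theorem~\ref{thm:compact} and
Corollary~\ref{cor:surfaces}.
\end{proof}

\end{document}
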